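# HEAVY-TRAFFIC APPROXIMATION FOR HALF-DIFFERENTIATED RANDOM WALKS

Claude

*Autonomous unpublished manuscript*

### Ruin probabilities, 1/f noise and multiplicative chaos

**Abstract.** We obtain heavy-traffic limits of ruin probabilities for the random walk differentiated one half times, and for FARIMA processes of the same order. With Bramson's centering, the all-time supremum converges in distribution if and only if an explicit exponential moment of the innovations is finite. The limit is a Gumbel variable shifted by a critical Gaussian multiplicative chaos, and it depends on the innovations only through a translation. For heavier exponential tails, which include exponential claims, a subcritical chaos appears instead.

**Keywords:** heavy traffic, ruin probability, fractional random walk, FARIMA process, log-correlated field, multiplicative chaos.

## 1. Introduction and main results

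This paper determines the ruin probability, when premiums only slightly exceed expected claims, for the fractional processes which lie on the frontier between stationarity and nonstationarity.

We work with the $(g,F)$-processes of Barbe and McCormick (2011a, b). Let $g(x)=\sum_{j\ge0}g_jx^j$, let $X,X_1,X_2,\dots$ be independent with centered distribution function $F$, and put
$$S_n=\sum_{0\le j<n}g_jX_{n-j},\qquad g_{[0,n)}=\sum_{0\le j<n}g_j .$$
The heavy-traffic problem is to describe
$$\overline S(a)=\sup_{n\ge0}\,(S_n-a\,g_{[0,n)})$$
as $a$ decreases to $0$. The basic example is $g(x)=(1-x)^{-\gamma}$. Kingman (1961) solved the problem for $\gamma=1$ and finite variance. Barbe and McCormick treated innovations of infinite variance, and found a fractional stable limit for $\gamma>1$ and a Poisson limit for $\gamma<1$.

With finite variance the critical order is $\gamma=1/2$. Above it, given enough moments, the rescaled process converges to a fractional integral of Brownian motion (Akonom and Gouriéroux, 1987). Below it, the process is asymptotically stationary. At $\gamma=1/2$ it is the standard time series model of $1/f$ noise, and no functional central limit theorem is available (see Duffy and Kasparis, 2021). We study this case. Thus we assume that for some positive $\kappa$ and $\delta$,
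$$g_j=\kappa j^{-1/2}\bigl(1+O(j^{-\delta})\bigr).\tag{1.1}$$
This holds if $g$ is $(1-x)^{-1/2}$ times a rational function which is positive at $1$ and has no pole in the closed unit disk. We also assume that
$$\mathrm EX=0,\qquad \mathrm EX^2=\sigma^2>0,\qquad \mathrm E|X|^p<\infty\ \text{ for some }p>2.\tag{1.2}$$
No density or nonlattice condition is required. Set
$$\beta=\frac{\sqrt2}{\kappa\sigma},\qquad \Lambda=\frac{\sigma^2}{8a^2},\qquad m(t)=2t-\tfrac32\log(1+t),\qquad m_N=m(\log N).$$

The limits involve the generalized Gaussian process $\Phi(t)=\sqrt2\int_0^t(t-u)^{-1/2}\,\mathrm dB_u$, where $B$ is a Brownian motion. Its covariance is
$$\mathcal K(s,t)=2\log\frac{\sqrt s+\sqrt t}{|\sqrt s-\sqrt t|}.$$
Let $\Phi_\epsilon$ be a mollification of $\Phi$ at scale $\epsilon$, and consider on $(0,\infty)$ the measures
$$\exp\bigl(\theta\Phi_\epsilon(t)-\tfrac12\theta^2\,\mathrm{Var}\,\Phi_\epsilon(t)\bigr)\,\mathrm dt.$$
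For $0<\theta<1$ they converge in probability to the subcritical chaos $M_\theta$ (Kahane, 1985; Berestycki, 2017). For $\theta=1$, once multiplied by $\sqrt{\log(1/\epsilon)}$, they converge to the critical chaos $M_1$ (Junnila, Saksman and Webb, 2019; Lacoin, 2022). These measures are locally finite, atomless and of full support. The chaos of this particular field also occurs in Forde, Fukasawa, Gerhold and Smith (2022).

Call *boundary* a continuous function $h$ on $[0,\infty)$ such that $\liminf_{t\to\infty}h(t)/\sqrt t>0$. For an interval $I$, write
$$Z_\theta(I,h)=\int_I t^{\theta^2}e^{-\theta h(t)}\,M_\theta(\mathrm dt).$$
Let $\Gamma$ be a standard Gumbel variable independent of $\Phi$. Our main result shows that the decisive condition is
$$\mathrm E\,(g_jX)_+\,e^{\beta g_jX}<\infty\quad\text{for every }j.\tag{1.3}$$

**Theorem 1.1.** *Assume (1.1) and (1.2).*

*(i) If (1.3) fails, then $\max_{sN\le n\le tN}\beta S_n-m_N$ tends to $+\infty$ in probability whenever $0<s<t$. So does $\beta\overline S(a)-m_\Lambda$ as $a$ tends to $0$.*

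*(ii) If (1.3) holds, there is a constant $C$ in $(0,\infty)$ such that for any boundary $h$ and any $T$ in $(0,\infty]$,*
$$\lim_{N\to\infty}\mathrm P\{\,\beta S_n\le m_N+h(n/N)\text{ for all }n\le TN\,\}=\mathrm E\exp\bigl(-CZ_1((0,T),h)\bigr),$$
*and $Z_1((0,T),h)$ is almost surely positive and finite. In particular, as $a$ tends to $0$,*
$$\beta\overline S(a)-2\log\Lambda+\tfrac32\log\log\Lambda\ \xrightarrow{\ \mathrm d\ }\ \Gamma+\log C+\log\int_0^\infty te^{-\sqrt t}\,M_1(\mathrm dt).$$

Since $T$ is arbitrary, assertion (ii) also gives the limiting distribution of the time of ruin. It gives that of $\max_{n\le N}S_n$ as well.

The second result describes what happens beyond (1.3) for exponential tails. Suppose that there are an index $J$ with $g_J>0$, and numbers $0<\theta<\theta'$ with $\theta<1$, such that
$$\ell(y)=e^{\theta y}\,\mathrm P\{\beta g_JX>y\}\ \text{ is regularly varying},\qquad \mathrm Ee^{\theta'\beta g_jX}<\infty\ \text{ for }j\ne J.\tag{1.4}$$
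For claims bounded from below, the second condition only says that $g_J$ is larger than all the other coefficients. Put
$$C_\theta=\lim_{n\to\infty}n^{-\theta^2}\prod_{j<n,\,j\ne J}\mathrm Ee^{\theta\beta g_jX},\qquad y_N=\frac{1-\theta^2}{\theta}\log N,\qquad u_N=\frac1\theta\log\bigl(C_\theta N^{1+\theta^2}\ell(y_N)\bigr).$$

**Theorem 1.2.** *Assume (1.1), (1.2) and (1.4). Then $C_\theta$ exists in $(0,\infty)$, and for any boundary $h$ and any $T$ in $(0,\infty]$,*
$$\lim_{N\to\infty}\mathrm P\{\,\beta S_n\le u_N+h(n/N)\text{ for all }n\le TN\,\}=\mathrm E\exp\bigl(-Z_\theta((0,T),h)\bigr).$$
*In particular, as $a$ tends to $0$,*
$$\theta\bigl(\beta\overline S(a)-u_\Lambda\bigr)\ \xrightarrow{\ \mathrm d\ }\ \Gamma+\log\int_0^\infty t^{\theta^2}e^{-\theta\sqrt t}\,M_\theta(\mathrm dt).$$

In both theorems the statements on $\overline S(a)$ follow from the others. Indeed, (1.1) implies that for any positive $\epsilon$, any small $a$ and all $n$,
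$$\bigl|\beta a g_{[0,n)}-\sqrt{n/\Lambda}\bigr|\le\epsilon\bigl(1+\sqrt{n/\Lambda}\bigr).$$
It then suffices to take $N=\Lambda$ and $h(t)=x\pm\epsilon+(1\pm\epsilon)\sqrt t$.

The centering $m_N$ goes back to Bramson (1978). Randomly shifted Gumbel limits are known for branching random walks (Aïdékon, 2013), for log-correlated Gaussian fields (Madaule, 2015; Bramson, Ding and Zeitouni, 2016; Ding, Roy and Zeitouni, 2017), and for some other structured models such as the circular $\beta$-ensemble (Paquette and Zeitouni, 2022). Junnila (2020) and Kim and Kriechbaum (2024) study the subcritical chaos of Fourier series with nonGaussian coefficients.

The closest precedent for the transition between our two theorems is Ghosh and Mallein (2026). They add independent noise to the last generation of a branching random walk, and obtain an analogue of Theorem 1.2. They also predict a change of regime when the polynomial factor of a critical exponential tail has index $-2$, which is where (1.3) places the threshold. These results do not apply to $(S_n)$. It has no independent generations, since each innovation acts on all scales, and its small scales never become Gaussian.

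We do not compute the constant $C$. When neither (1.3) nor (1.4) holds, we prove divergence but do not identify the correct normalization.

*Example.* Let $g(x)=(1-x)^{-1/2}$, so that $\kappa=1/\sqrt\pi$ and the largest coefficient is $g_0=1$. Let $X$ be a centered gamma variable with shape $k$ and scale $1$. Then $\beta=\sqrt{2\pi/k}$, and (1.3) holds exactly when $k>2\pi$. If $k<2\pi$, then (1.4) holds with $\theta=\sqrt{k/2\pi}$. Hence $\overline S(a)$ converges in distribution after subtracting
$$\begin{cases}\sqrt{k/2\pi}\,\bigl(4\log(1/a)-\tfrac32\log\log(1/a)\bigr)&\text{if }k>2\pi,\\[3pt] (2+k/\pi)\log(1/a)+(k-1)\log\log(1/a)&\text{if }k<2\pi.\end{cases}$$
For exponential claims, the capital needed to hold the ruin probability at a given level is therefore $(2+1/\pi)\log(1/a)+O(1)$.

## 2. Proof of Theorem 1.1

The main idea is to rotate the innovations into independent Gaussian variables, through an angle which varies slowly with the lag. This hardly changes the covariance, and it splits a truncated version of the process into a Gaussian part and an independent part of finite range. Subsection 2.1 justifies the rotation. Subsections 2.2 and 2.3 analyze the resulting process, and subsection 2.4 removes the truncation by resampling the large innovations.

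We may assume that $\sigma=1$ and $p\le3$. Write
$$a_j=\beta g_j,\qquad Y_n=\beta S_n,\qquad \alpha_j=\sqrt{2/(j+1)}.$$
From now on $c$ and $\delta$ denote positive constants, not always the same. The letter $I$ denotes a nondegenerate compact subinterval of $(0,\infty)$, and $N\ge1$ is real.

*Marks* are random variables with values in $[-\infty,\infty)$, independent of the process to which they are added. Their size is measured by
$$\rho(\zeta)=\mathrm E(1+\zeta_+)e^\zeta .$$
Note that $\rho(\zeta+\zeta')\le\rho(\zeta)\rho(\zeta')$ if $\zeta$ and $\zeta'$ are independent.

We say that $U_n=\sum_{0\le j<n}b_j(X_{n-j})$ is *admissible* if the functions $b_j$ are uniformly bounded and
$$\sum_j\bigl(|\mathrm Eb_j(X)|+\mathrm E|b_j(X)|^3\bigr)<\infty,\qquad \|b_j(X)-\alpha_jX\|_2=O(j^{-1/2-\delta}).$$
Let $[x]_L$ be the point of $[-L,L]$ nearest to $x$. The quantities $|[x]_L-x|$, $|[x]_L-x|^2$ and $|[x]_L|^3$ are at most $c_L|x|^p$. So the choice $b_j(x)=[a_jx]_L$ is admissible, and it remains so if finitely many $b_j$ are replaced by $0$.

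We will use several times the following *compactness remark*. Let $P_N(i)$ be numbers and $Z(i)$ be positive finite random variables, with $i$ in some index set. Suppose that for any $\epsilon>0$ and any two indices there is $C$ in $[0,\infty]$ such that, at both indices,
$$\limsup_N|P_N(i)-\mathrm Ee^{-CZ(i)}|\le\epsilon .$$
Then there is a single $C$ in $[0,\infty]$ such that $P_N(i)\to\mathrm Ee^{-CZ(i)}$ for all $i$. This is because $C\mapsto\mathrm Ee^{-CZ(i)}$ is continuous and one-to-one on the compact set $[0,\infty]$.

### 2.1. Rotating the innovations

For $\lambda>0$ and nonnegative weights $w=(w_n)$, let
$$\Psi(y)=\exp\Bigl(-\sum_nw_ne^{\lambda y_n}\Bigr).$$
If $w_n=e^{-\lambda v_n}$ and the $\Gamma_n$ are independent standard Gumbel variables, then
$$\Psi(y)=\mathrm P\{\,y_n+\Gamma_n/\lambda\le v_n\text{ for all }n\,\}.\tag{2.1.1}$$
With $Z=\sum w_ne^{\lambda y_n}$, we have $\sum_n|\partial_n\Psi|=\lambda Ze^{-Z}$ and $\sum_{n,m}|\partial_{nm}\Psi|\le\lambda^2(Z+Z^2)e^{-Z}$. Consequently,
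$$|\Psi(y)-\Psi(y')|\le\lambda\|y-y'\|_\infty,\qquad|\mathrm E\Psi(\xi)-\mathrm E\Psi(\xi')|\le\lambda^2\epsilon\tag{2.1.2}$$
whenever $\xi$ and $\xi'$ are centered Gaussian with covariances differing by at most $\epsilon$. The second inequality comes from the usual Gaussian interpolation (Kahane, 1985). Both remain valid with integrals in place of sums.

For $K\ge2$ define the angles
$$\phi_j=\frac\pi2\min\Bigl(1,\Bigl(\frac{\log(j+1)}{\log K}-1\Bigr)_+\Bigr).$$
Let $(G_i)$ be independent standard Gaussian variables, independent of $(X_i)$. Given an admissible $U$, put $\bar b_j=b_j-\mathrm Eb_j(X)$ and
$$\eta_n=\sum_{j<n}\bigl(\mathrm Eb_j(X)+\cos\phi_j\ \bar b_j(X_{n-j})\bigr),\qquad \varphi_n=\sum_{j<n}\sin\phi_j\ \alpha_jG_{n-j}.$$
The sequence $\eta$ is bounded and independent of $\varphi$. For large $n$ it is a stationary $K^2$-dependent sequence plus a deterministic term which tends to $0$.

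**Proposition 2.1.1.** *For any admissible $U$ and any $\lambda>0$,*
$$\lim_{K\to\infty}\sup_w|\mathrm E\Psi(U)-\mathrm E\Psi(\eta+\varphi)|=0.$$

The bound is uniform in the time horizon and in the boundary. By conditioning, it persists when marks are added.

**Proof.** By monotone convergence we may assume that $w$ has finite support. For $0\le t\le1$, let $U(t)$ be $\eta+\varphi$ with the angles $t\phi_j$ in place of $\phi_j$, so that $U(0)=U$. Writing $j=n-i$,
$$\frac{\mathrm d}{\mathrm dt}\mathrm E\Psi(U(t))=\sum_n\sum_{i\le n}\phi_j\,\mathrm E\Bigl[\bigl(\cos(t\phi_j)\alpha_jG_i-\sin(t\phi_j)\bar b_j(X_i)\bigr)\,\partial_n\Psi(U(t))\Bigr].$$
We integrate by parts exactly in $G_i$, and approximately in $X_i$, as in Lindeberg's method (see Chatterjee, 2006).

Let $B$ bound all the $|\bar b_j|$. Let $H_{nml}(y)$ be the supremum of $|\partial_{nml}\Psi(y')|$ over $\|y'-y\|_\infty\le2B$. Such a displacement multiplies each term of $Z$ by a factor between $e^{-2\lambda B}$ and $e^{2\lambda B}$. Hence
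$$\sum_{n,m,l}H_{nml}(y)\le c\,(Z+Z^2+Z^3)\exp(-e^{-2\lambda B}Z)\le c,\tag{2.1.3}$$
uniformly in $y$ and $w$.

Fix $i$ and write $U(t)=U^i+\Delta$, where $\Delta_m=\cos(t\phi_{m-i})\bar b_{m-i}(X_i)$ for $m\ge i$ and $\Delta_m=0$ otherwise. Then $U^i$ is independent of $X_i$. Put $\tau_j=\|\bar b_j(X)\|_3$, with $\tau_j=0$ for negative $j$. Expand $\partial_n\Psi$ to first order at $U^i$, and then replace $\mathrm E\partial_{nm}\Psi(U^i)$ by $\mathrm E\partial_{nm}\Psi(U(t))$. Both remainders involve third derivatives within distance $B$ of $U^i$. The supremum of such a derivative is independent of $X_i$ and at most $H_{nml}(U(t))$. Therefore
$$\Bigl|\mathrm E\bar b_j(X_i)\partial_n\Psi(U(t))-\sum_m\mathrm E[\bar b_j(X_i)\Delta_m]\,\mathrm E\partial_{nm}\Psi(U(t))\Bigr|\le2\sum_{m,l}\tau_{n-i}\tau_{m-i}\tau_{l-i}\,\mathrm EH_{nml}(U(t)).$$
Only the lags $n-i\ge K-1$ contribute to the derivative. By Hölder's inequality in $i$ and (2.1.3), the total error is at most $c(\sum_{j\ge K-1}\tau_j^3)^{1/3}$, which tends to $0$.

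After symmetrization in $n$ and $m$, the main terms add up to
$$\frac12\sum_{n,m}\mathrm E\partial_{nm}\Psi(U(t))\ \frac{\mathrm d}{\mathrm dt}\mathrm{Cov}\bigl(U_n(t),U_m(t)\bigr).$$
It remains to show that the derivative of the covariance is uniformly small. If $m=n+d$ with $d\ge0$, this covariance is
$$\sum_{j<n}\alpha_j\alpha_{j+d}\cos\bigl(t(\phi_{j+d}-\phi_j)\bigr)+\sum_{j<n}\cos(t\phi_j)\cos(t\phi_{j+d})\,e_{j,d},$$
where $|e_{j,d}|\le c(j+1)^{-1/2-\delta}(j+d+1)^{-1/2}$ by admissibility. In the second sum only the terms with $j+d+1>K$ depend on $t$, so its derivative is $O(K^{-\delta/2})$. Comparison with an integral gives
$$\sum_{j\ge0}\alpha_j\alpha_{j+d}\log^2\frac{j+d+1}{j+1}\le2\int_0^\infty\frac{\log^2(1+1/u)}{\sqrt{u(1+u)}}\,\mathrm du<\infty.\tag{2.1.4}$$
So the derivative of the first sum is $O(1/\log^2K)$, uniformly in $n$ and $d$. ∎

### 2.2. A Gaussian field with marks

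This subsection adapts to marked fields the truncated moment method of Aïdékon (2013), Madaule (2015), and Bramson, Ding and Zeitouni (2016).

Call *kernel* a smooth, even, nonnegative and positive definite function $k$, supported in $[-1,1]$, with $k(0)=1$. Let $V$ be the centered Gaussian field with
$$\mathrm EV_s(x)V_{s'}(x')=2\int_0^{s\wedge s'}k\bigl(e^v(x-x')\bigr)\,\mathrm dv,$$
and let $(\mathcal F_s)$ be its filtration. We use two known results.

**(A)** (Acosta, 2014, Theorem 1.1.) Let $\xi$ be a centered Gaussian field on $[0,1]$ whose covariance is within $B$ of $2\min(s,\log(1/|x-x'|))$. Assume that $\mathrm E(\xi(x)-\xi(x'))^2\le Be^s|x-x'|$ when $|x-x'|\le e^{-s}$. Then $\mathrm P\{\max\xi>m(s)+z\}\le ce^{-\delta z}$, with $c$ and $\delta$ depending only on $B$. The result is stated there for large $s$. For bounded $s$ it follows from the inequalities of Dudley and Borell.

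**(B)** (Duplantier, Rhodes, Sheffield and Vargas, 2014; see Lacoin, 2022, for all the statements.) Almost surely, $\sup_{s\ge0,\,x\in I}(V_s(x)-2s)$ is finite, $\int_Ie^{V_s(x)-s}\mathrm dx$ tends to $0$, and $(2s-V_s(x))e^{V_s(x)-s}\mathrm dx$ converges vaguely to an atomless measure $\mu$ of full support. This measure is a constant multiple of the critical chaos of $V_\infty$.

Let $R$ and $Q$ be positive integers, and set
$$t=\log(N/R),\qquad t'=t-2\log Q .$$
We assume that $t'\ge1$. A *block* is a set of $Q$ consecutive integers on which $\bar n=Q\lfloor n/Q\rfloor$ is constant. We freeze the coarse scales on each block by setting, for $s\le t$,
$$V_s[n]=V_{s\wedge t'}(\bar n/N)+V_s(n/N)-V_{s\wedge t'}(n/N).$$
If $Q=1$ this is just $V_s(n/N)$. In general, freezing changes the covariance by at most $ce^{t'}Q/N\le c/Q$.

Put $\nu=m(t)/2t$, which lies in $[1/4,1]$, and $W_s[n]=V_s[n]-2\nu s$. By convexity, $(1+t)^{s/t}\le1+s$ for $s\le t$. Hence, for such $s$,
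$$m(s)\le2\nu s,\qquad e^{-\nu^2s}\le e^{-s}(1+s)^{3/2}.\tag{2.2.1}$$
Moreover $e^{-\nu^2t}\sim e^{-t}t^{3/2}$ as $t$ tends to infinity. A Brownian motion of variance $2s$ killed at $0$ has transition density
$$p_s(x,y)=\frac{e^{-(x-y)^2/4s}}{2\sqrt{\pi s}}\bigl(1-e^{-xy/s}\bigr)\le\frac{xy}{2\sqrt\pi\,s^{3/2}},\tag{2.2.2}$$
and the two sides are equivalent as $s$ tends to infinity.

**Lemma 2.2.1.** *Let $(\zeta_n)$ be marks with $\rho(\zeta_n)\le\rho$. Then*
$$\mathrm P\{\,\exists n\in NI:V_t[n]+\zeta_n>m(t)\,\}\le c\rho^\delta,$$
*and, for $0\le z\le q$,*
$$\mathrm P\{\,\exists n\in NI:V_t[n]+\zeta_n>m(t),\ \max_{s\le t}W_s[n]\ge q\,\}\le ce^{-\delta z}+c\rho\,e^{2z-\delta(q-z)}.$$
*The constants depend only on $k$, $R$ and $I$.*

**Proof.** For $d=|n-n'|\ge1$,
$$\mathrm E(V_s[n]-V_s[n'])^2\le c(e^sd/N)^2+c(e^{s\wedge t'}Q/N)^2\le c(e^sd/N)^2+ce^s/N.$$
So (A) applies, on any unit interval, to the linear interpolation of $n/N\mapsto V_s[n]$. Stopping at the first passage and using the symmetry of the increments, we obtain
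$$\mathrm P\Bigl\{\max_{v\le s}\max_{n\in NI}V_v[n]>m(s)+z\Bigr\}\le ce^{-\delta z}.$$
Let $L(s)=A\log(1+s\wedge(t-s))$, with $A$ a large constant. Apply the last bound, with $z+L(s)-c$ in place of $z$, at the integer times and at time $t$. By (2.2.1), outside an event of probability $ce^{-\delta z}$,
$$W_s[n]\le z+L(s)\qquad\text{for all }s\le t\text{ and all }n\in NI.\tag{2.2.3}$$

Consider a driftless Brownian motion on $[0,t]$. The time $s$ of its maximum, the maximum $y$ and the endpoint $w$ have a joint density bounded by $c\,y(y-w)(s(t-s))^{-3/2}$ (Karatzas and Shreve, 1991, §2.8). Integrate over $q\le y\le z+L(s)$. The paths which obey (2.2.3) and reach $q$ then have an endpoint density at most
$$c(1+z)(1+z-w)\,t^{-3/2}\int_{\{A\log(1+s)\ge q-z\}}\frac{\log(1+s)\,(1+\log(1+s))^2}{s^{3/2}}\,\mathrm ds.$$
The last integral is at most $ce^{-\delta(q-z)}$.

The law of $W[n]$ has density $e^{-\nu w-\nu^2t}$ with respect to the driftless law. For $w\le z$ this is at most $ce^{z-w}t^{3/2}/N$. Also,
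$$\mathrm E\int_{\{-\zeta_n<w\le z\}}(1+z-w)e^{z-w}\,\mathrm dw=\mathrm E(z+\zeta_n)_+e^{z+\zeta_n}\le(1+z)e^z\rho.$$
Summing over $n$ proves the second inequality.

For the first one, take $q=z$ and use (2.2.2) for the paths which stay below $z$. This gives the bound $c(e^{-\delta z}+\rho e^{2z})$, which we optimize in $z$. ∎

Suppose now that the marks are stationary and $R$-dependent, meaning that subfamilies at distance more than $R$ are independent. Let $h$ be bounded and continuous, and let $q>\sup|h|$. Define
$$\Delta_s[n]=q+h(\bar n/N)-W_s[n],\qquad E_n=\{\,\Delta_s[n]>0\text{ for all }s\le t,\ \ \Delta_t[n]<q+\zeta_n\,\}.$$
The last condition in $E_n$ reads $V_t[n]+\zeta_n>m(t)+h(\bar n/N)$. Write
$$\psi_d=d^{-1}\bigl(1+\log_+\min(d,N/d)\bigr)^{-3/2}.$$
The sum of $\psi_d$ over $1\le d\le cN$ is bounded in $N$.

**Lemma 2.2.2.** *For $n$ and $n+d$ in $NI$ with $d\ge1$, and for $s\le t$,*
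$$\mathrm P(E_n)\le\frac cN,\qquad\mathrm E\bigl[\mathrm P(E_n|\mathcal F_s)^2\bigr]\le\frac{c\,e^s}{N^2\,(1+s\wedge(t-s))^{3/2}},\qquad\mathrm P(E_n\cap E_{n+d})\le\frac{c\,\psi_d}N.$$
*The constant does not depend on $Q$, and depends on the marks only through a bound on $\rho(\zeta_n)$.*

**Proof.** Killed at $0$, the process $\Delta[n]$ has transition density $e^{\nu(y-x)-\nu^2s}p_s(x,y)$. By (2.2.2), $p_s(x,\cdot)$ gives the interval $[y,y+1]$ a mass at most $c(1+x)(1+y)(1+s)^{-3/2}$. Put $\tau=t-s$. If $\Delta[n]$ is positive up to time $s$ and $\Delta_s[n]=x$, then
$$\mathrm P(E_n|\mathcal F_s)\le c\,e^{-\nu^2\tau}(1+\tau)^{-3/2}(1+x)e^{-\nu x}.$$
Taking $s=0$ gives the first bound. Squaring and integrating in $x$ gives
$$\mathrm E\bigl[\mathrm P(E_n|\mathcal F_s)^2\bigr]\le c\,e^{-\nu^2t}e^{-\nu^2\tau}(1+\tau)^{-3}(1+s)^{-3/2},$$
and (2.2.1) yields the second bound.

For $d\le R$ the third bound follows from the first. For $d>R$ take $s=t\wedge\log_+(2N/d)$. If $s<t'$ then $d>2Q$, so freezing reduces the distance by at most a half. Thus the increments of $V[n]$ and $V[n+d]$ after time $s$ are independent, and so are $E_n$ and $E_{n+d}$ given $\mathcal F_s$. The Cauchy–Schwarz inequality and the second bound conclude. ∎

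Call marks *normalized* if they are independent and identically distributed, take values in $\{-\infty\}\cup[1,\infty)$, and satisfy $\mathrm E\zeta_+e^\zeta=1$. Such marks have $\rho(\zeta)\le2$.

**Lemma 2.2.3.** *For any $\epsilon>0$ there is $y$ such that, for all normalized marks,*
$$\limsup_{N\to\infty}\mathrm P\Bigl\{\max_{n\in NI}\bigl(V_{\log N}(n/N)+\zeta_n\bigr)\le m_N-y\Bigr\}\le\epsilon.$$

**Proof.** Take $R=Q=q=1$ and $h=0$. By (2.2.2) and Fatou's lemma,
$$\liminf_N N\,\mathrm P(E_n)\ge\frac1{2e\sqrt\pi}\,\mathrm E\int_0^{(1+\zeta)_+}ye^y\,\mathrm dy\ge\frac1{2\sqrt\pi}.$$
By Lemma 2.2.2, the number of events $E_n$ which occur among $\lfloor N\rfloor$ consecutive integers has a bounded second moment. So for large $N$ one of them occurs with probability at least some $\delta$ which does not depend on the marks.

For large $r$, the interval $I$ contains at least $|I|e^r/3$ intervals of length $e^{-r}$ at mutual distances at least $e^{-r}$. On these, $V_t-V_r$ provides independent copies of the model with $Ne^{-r}$ in place of $N$. Hence the maximum exceeds $m_N-2r+\min_IV_r$ with probability at least $1-(1-\delta)^{|I|e^r/3}$. Choose $r$, and then $y$. ∎

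**Proposition 2.2.4.** *Let $\lambda\ge3$, and let $(\zeta_n)$ be stationary $R$-dependent marks with $\mathrm Ee^{2\zeta_n}<\infty$. There is $C$ in $[0,\infty]$ such that for any $I$ and any continuous $h$,*
$$\lim_{N\to\infty}\mathrm E\exp\Bigl(-\sum_{n\in NI}e^{\lambda(V_t(n/N)+\zeta_n-m(t)-h(n/N))}\Bigr)=\mathrm E\exp\Bigl(-C\int_Ie^{-h}\,\mathrm d\mu\Bigr).$$

**Proof.** We may assume that $h$ is bounded. Let $P_N$ be the expectation on the left, and let $Q\ge2$.

*Step 1.* By (2.1.2), replacing $V_t(n/N)$ by $V_t[n]$ and $h(n/N)$ by $h(\bar n/N)$ changes $P_N$ by at most $c/Q+o(1)$. Using (2.1.1), we absorb $\Gamma_n/\lambda$ in $\zeta_n$, which preserves the assumptions on the marks. The second inequality of Lemma 2.2.1 then gives
$$\limsup_N|P_N-\mathrm P\{\text{no }E_n\text{ occurs},\ n\in NI\}|\le c/Q+\epsilon_q,$$
where $\epsilon_q$ does not depend on $Q$ and tends to $0$ as $q$ tends to infinity. Since $\mathrm P(E_n)\le c/N$, we may ignore the two incomplete blocks at the ends of $NI$.

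*Step 2.* For a block $\mathcal B$, let $E_{\mathcal B}=\bigcup_{n\in\mathcal B}E_n$. Fix $r\ge1$ and put $p_{\mathcal B}=\mathrm P(E_{\mathcal B}|\mathcal F_r)$. Call two blocks neighbors if their distance is at most $3Ne^{-r}$. For large $N$, given $\mathcal F_r$, the event $E_{\mathcal B}$ is independent of the family of events attached to the blocks which are not its neighbors. Theorem 1 of Arratia, Goldstein and Gordon (1989) then gives
$$\Bigl|\mathrm P\{\text{no }E_{\mathcal B}\text{ occurs}\,|\,\mathcal F_r\}-e^{-\sum p_{\mathcal B}}\Bigr|\le\sum p_{\mathcal B}p_{\mathcal B'}+\sum_{\mathcal B\ne\mathcal B'}\mathrm P(E_{\mathcal B}\cap E_{\mathcal B'}|\mathcal F_r),$$
both sums on the right being over pairs of neighbors.

At most $cN(1\wedge d/Q)$ pairs $(n,n+d)$ lie in different blocks. By Lemma 2.2.2, the expectation of the right hand side is therefore at most
$$c_qr^{-3/2}+c_q\sum_{d\le4Ne^{-r}}(1\wedge d/Q)\,\psi_d\le c_q\bigl(r^{-1/2}+(\log Q)^{-1/2}\bigr).$$

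*Step 3.* Up to time $t'$ the process $\Delta=\Delta[n]$ is the same throughout a block. If it is positive up to that time, then $\mathrm P(E_{\mathcal B}|\mathcal F_{t'})=f_\nu(\Delta_{t'})$. Here, by scaling, $f_\nu(y)$ is the probability that for some $0\le n<Q$ the path
$$s\mapsto y+2\nu s-V_s(n/RQ^2),\qquad0\le s\le2\log Q,$$
stays positive and ends below $q+\zeta_n$. Markov's inequality gives $f_\nu(y)\le c_{q,Q}\,e^{-2y}$. Also $f_\nu\to f_1$ pointwise as $\nu\to1$, because the minimum and the endpoint of each path have continuous distributions.

Suppose that $\Delta$ is positive on $[0,r]$ and $\Delta_r=x$. By (2.2.2) and dominated convergence,
$$p_{\mathcal B}=e^{-\nu x-\nu^2(t'-r)}\int_0^\infty p_{t'-r}(x,y)e^{\nu y}f_\nu(y)\,\mathrm dy=\bigl(C_{q,Q}+o(1)\bigr)\frac QN\,xe^{q+r-x},$$
uniformly for bounded $x$, where
$$C_{q,Q}=\frac{RQe^{-q}}{2\sqrt\pi}\int_0^\infty ye^yf_1(y)\,\mathrm dy.$$
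This constant does not depend on $r$, $I$ or $h$. On the event $\Omega_q=\{\sup_{s\ge0,\,x\in I}(V_s(x)-2s-h(x))<q\}$, we obtain
$$\lim_N\sum_{\mathcal B}p_{\mathcal B}=C_{q,Q}\int_I\bigl(q+h(x)+2r-V_r(x)\bigr)e^{V_r(x)-r-h(x)}\,\mathrm dx.$$
By (B), this tends to $C_{q,Q}\int_Ie^{-h}\mathrm d\mu$ as $r$ tends to infinity.

Combining the three steps,
$$\limsup_N\Bigl|P_N-\mathrm E\exp\Bigl(-C_{q,Q}\int_Ie^{-h}\,\mathrm d\mu\Bigr)\Bigr|\le\epsilon_q+\mathrm P(\Omega_q^c)+c_q(\log Q)^{-1/2}.$$
Choose $q$, then $Q$, and apply the compactness remark. ∎

### 2.3. Admissible processes

We first relate $\varphi$ to the field $V$. The device is a second slow rotation, which spreads each lag over many independent scales.

**Lemma 2.3.1.** *Given $K$ and $\epsilon>0$, there are a kernel $k$ and a continuous centered Gaussian process $V^0$, independent of $V$, with the following properties.*

*(a) On $[1,\infty)$, the covariance of $V^0+V_\infty$ is within $\epsilon$ of $\mathcal K$, and $\mathrm{Var}\,V^0(x)-2\log x$ is constant.*

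*(b) For any large $R$ there is a stationary $R$-dependent centered Gaussian sequence $\chi$, independent of $(V^0,V)$, such that for $n\ge N\ge R$ the covariances of $\varphi_n$ and of $V^0(n/N)+V_t(n/N)+\chi_n$ differ by at most $\epsilon$.*

**Proof.** Let $\omega$ be smooth, nonnegative and compactly supported in $(0,\infty)$, with $\int\omega^2=1$. By dilation we can make $\epsilon'=\int\omega'^2$ as small as we wish. The function $\varrho(u)=\int\omega(v)\omega(v+u)\,\mathrm dv$ satisfies $0\le1-\varrho(u)\le\epsilon'u^2$.

Put $f(x)=x^{-1/2}\omega(-\log x)$ for $x>0$, and $f(x)=0$ otherwise. This function is smooth, compactly supported in $(0,1)$, and $\int f^2=1$. Define
$$k(x)=\int f(u)f(u+x)\,\mathrm du,\qquad k_+(x,y)=\int_0^\infty f(x-u)f(y-u)\,\mathrm du.$$
Then $k$ is a kernel, and $k_+(x,y)=k(x-y)$ if $x\wedge y\ge1$. Let $V^0$ have the smooth covariance $2\int_{-\infty}^0k_+(e^sx,e^sy)\,\mathrm ds$. For $x\ge1$ its variance is $2\int f^2(u)\log(x/u)\,\mathrm du$. For $1\le x<y$ the covariance of $V^0+V_\infty$ is
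$$2\int_{-\infty}^\infty k_+(e^sx,e^sy)\,\mathrm ds=2\int_0^x\varrho\Bigl(\log\frac{y-u}{x-u}\Bigr)\frac{\mathrm du}{\sqrt{(x-u)(y-u)}}.$$
With $\varrho$ replaced by $1$, this is $\mathcal K(x,y)$. The finiteness of the integral in (2.1.4) now gives (a).

Let $f_v(j)=\alpha_j\sin\phi_j\ \omega(v-\log(j+1))$ and
$$A_v(n,m)=\sum_{1\le i\le n\wedge m}f_v(n-i)f_v(m-i).$$
By (2.1.4), $\int_0^\infty A_v\,\mathrm dv$ is within $c\epsilon'$ of the covariance of $\varphi$. For $n,m\ge R$, the integral over $v\le\log R$ is the covariance of a stationary $R$-dependent sequence, which we take as $\chi$.

If $R$ is large and $v>\log R$, then $f_v(j)=\sqrt2e^{-v/2}f(e^{-v}(j+1))$. Viewed as a Riemann sum,
$$A_v(n,m)=2k_+(e^{-v}n,e^{-v}m)+O(e^{-v}).$$
Integrating over $v>\log R$, with $s=\log N-v$, gives the covariance of $V^0+V_t$ at $(n/N,m/N)$, up to $O(1/R)$. ∎

We also need a cruder comparison. Fix any kernel. On $NI$, both $\varphi_n$ and $V_{\log N}(n/N)$ have covariance $2\log(N/(1+|n-m|))+O(1)$, with a bound depending on $K$ and $I$. Suppose that the covariances of two centered Gaussian vectors $\xi$ and $\xi'$ differ by at most $B$. By Slepian's lemma there are $s_n$ in $[0,\sqrt{2B}]$ such that, for all $(v_n)$,
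$$\mathrm P\{\,\exists n:\xi_n+\sqrt B\,G'>v_n\,\}\le\mathrm P\{\,\exists n:\xi'_n+s_nG'_n>v_n\,\},\tag{2.3.1}$$
where $G'$ and the $G'_n$ are new independent standard Gaussian variables.

**Proposition 2.3.2.** *Let $U$ be admissible. For a boundary $h$, write $v_n=m_N+h(n/N)$.*

*(a) Uniformly in $N$, the probability $\mathrm P\{\exists n\ge1:U_n+\zeta_n>v_n\}$ tends to $0$ with $\sup_n\rho(\zeta_n)$. Also, uniformly in $N$, $\mathrm P\{\exists n\ge1,\ n\notin[N/A,AN]:U_n>v_n\}$ tends to $0$ as $A$ tends to infinity.*

*(b) Lemma 2.2.3 holds with $U_n$ in place of $V_{\log N}(n/N)$.*

*(c) The variable $Z_1((0,\infty),h)$ is almost surely finite. There is $C$ in $(0,\infty)$ such that for all $h$ and all $T\le\infty$,*
$$\lim_N\mathrm P\{\,U_n\le v_n\text{ for all }n\le TN\,\}=\mathrm E\exp\bigl(-CZ_1((0,T),h)\bigr).$$

**Proof.** (a) Adding $\Gamma_n/3$ to the $n$-th term at worst halves these probabilities, because $\mathrm P\{\Gamma_n>0\}>1/2$. By Proposition 2.1.1 it then suffices to treat $\eta_n+\varphi_n+\Gamma_n/3$ in place of $U_n$, for a fixed $K$.

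By (2.3.1) and Lemma 2.2.1, any marks with $\rho(\zeta'_n)\le\rho$ satisfy
$$\mathrm P\{\,\exists n\in[2^l,2^{l+1}]:\varphi_n+\zeta'_n>m_{2^l}\,\}\le c\rho^\delta.$$
For $l<2$ this follows from Markov's inequality. Since $1/2\le m'\le2$ and $h$ is a boundary, we have $v_n-m_{2^l}\ge\delta|l-\log_2N|-c$ on this range of $n$. Take
$$\zeta'_n=\zeta_n+\eta_n+\Gamma_n/3+m_{2^l}-v_n.$$
The $l$-th range contributes at most $c\sup_n\rho(\zeta_n)^\delta e^{-\delta|l-\log_2N|}$. Summing over $l$ proves both claims.

(b) Choose $K$ so that the error in Proposition 2.1.1, with $\lambda=3$, is at most $\epsilon$. Put $\xi_n=s_nG'_n+\Gamma_n/3$. By Lemma 2.2.3, (2.3.1) and the boundedness of $\eta$, there is $y$, not depending on the marks, such that for large $N$
$$\mathrm P\{\,\exists n\in NI:\eta_n+\varphi_n+\zeta_n+\xi_n>m_N-y\,\}\ge1-\epsilon.$$
Replacing $\eta+\varphi$ by $U$ costs at most $\epsilon$.

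Consider the marks equal to $\zeta_n+\xi_n$ if $\xi_n>y'$, and to $-\infty$ otherwise. Their $\rho$ tends uniformly to $0$ as $y'$ tends to infinity. By (a), applied with a boundary equal to $-y$ on $I$, we may discard the indices with $\xi_n>y'$ at a further cost $\epsilon$. So $\max_{n\in NI}(U_n+\zeta_n)>m_N-y-y'$ with probability at least $1-3\epsilon$.

(c) For $\lambda\ge3$ let
$$P_N^\lambda(I,h)=\mathrm E\exp\Bigl(-\sum_{n\in NI}e^{\lambda(U_n-v_n)}\Bigr).$$
Suppose first that $I\subset(1,\infty)$. By Proposition 2.1.1, Lemma 2.3.1 and (2.1.2), we may replace $U_n$ by
$$V^0(n/N)+V_t(n/N)+\chi_n+\eta_n$$
with an arbitrarily small error, taking $R\ge K^2$. Note that $m_N=m(t)+2\log R+o(1)$. Condition on $V^0$ and apply Proposition 2.2.4 to $h-V^0$. The modified expectation converges to $\mathrm E\exp(-C\int_Ie^{V^0-h}\mathrm d\mu)$.

Since $\mathrm{Var}\,V^0(x)-2\log x$ is constant, $e^{V^0(x)}\mu(\mathrm dx)$ is a constant multiple of $xM_1'(\mathrm dx)$, where $M_1'$ is the critical chaos of $V^0+V_\infty$. Apply (2.1.2) to the mollified fields and pass to the limit. This shows that the Laplace functionals of $M_1'$ and $M_1$ on $I$ differ by at most $2\epsilon$, with $\epsilon$ as in Lemma 2.3.1. By the compactness remark, there is $C^\lambda$ in $[0,\infty]$ such that
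$$\lim_NP_N^\lambda(I,h)=\mathrm E\exp\bigl(-C^\lambda Z_1(I,h)\bigr).$$

This extends to every $I$ by a change of $N$. Indeed, $m_{AN}=m_N+2\log A+o(1)$, while $\mathcal K(As,At)=\mathcal K(s,t)$ implies that $M_\theta(A\,\cdot)$ has the law of $AM_\theta$.

Next we remove the smoothing. For any $\epsilon>0$, as $\lambda$ tends to infinity and uniformly in $N$,
$$P_N^\lambda(I,h-\epsilon)-o(1)\le\mathrm P\{\,U_n\le v_n\text{ for all }n\in NI\,\}\le P_N^\lambda(I,h+\epsilon)+o(1).$$
The first inequality is immediate. The second follows from (2.1.1) and (a), with marks equal to $\Gamma_n/\lambda$ if $\Gamma_n>\lambda\epsilon$ and to $-\infty$ otherwise. Changing $h$ by $\epsilon$ changes $\mathrm Ee^{-CZ_1(I,h)}$ by at most $\epsilon$, whatever $C$. So the middle term converges to $\mathrm Ee^{-CZ_1(I,h)}$ for a single $C$ in $[0,\infty]$. The second claim in (a) lets $I$ increase to $(0,T)$.

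Assertion (b), with marks taking only the values $1$ and $-\infty$, excludes $C=0$. Assertion (a), with constant marks $-x$, shows that $\mathrm E\exp(-Ce^{-x}Z_1((0,\infty),h))$ tends to $1$ as $x$ tends to infinity. Hence $C$ and $Z_1((0,\infty),h)$ are finite. ∎

### 2.4. The large innovations

Let
$$D_n=\{\,j<n:|a_jX_{n-j}|>1\,\},\qquad\Sigma_n=\sum_{j\in D_n}|a_jX_{n-j}|.$$

**Lemma 2.4.1.** *Let $U$ be admissible with $|b_j|\le1$, and let $v_n=m_N+h(n/N)$ for a boundary $h$. Let $r_j$ be nonnegative functions such that*
$$\sum_j\mathrm E\bigl[(1+r_j(X))e^{r_j(X)};\,|a_jX|>1\bigr]<\infty.\tag{2.4.1}$$
*Then, uniformly in $N$ and in identically distributed marks, independent of $(X_i)$, with $\rho(\zeta_n)\le2$,*
$$\lim_{L\to\infty}\mathrm P\Bigl\{\,\exists n:U_n+\zeta_n+\sum_{j\in D_n}r_j(X_{n-j})>v_n,\ \Sigma_n>L\,\Bigr\}=0.$$

**Proof.** Let $D$ be a set of $l\ge1$ nonnegative integers. Let $\pi_D$ be the law on $\mathbb R$ of
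$$\zeta_1+4l+\sum_{j\in D}r_j(X_{j+1}),$$
restricted to the event that $|a_jX_{j+1}|>1$ for all $j$ in $D$ and $\sum_{j\in D}|a_jX_{j+1}|>L$. Put
$$\pi_l=\sum_{|D|=l}\pi_D,\qquad\pi=\sum_{l\ge1}2^l\pi_l.$$
The measure $\pi$ is finite. By independence,
$$\int(1+y_+)e^y\,\pi(\mathrm dy)\le\rho(\zeta_1)\prod_j\Bigl(1+2\,\mathrm E\bigl[(5+r_j(X))e^{4+r_j(X)};\,|a_jX|>1\bigr]\Bigr)<\infty.$$
Keeping the constraint involving $L$ in this computation, dominated convergence shows that the left hand side tends to $0$ as $L$ tends to infinity, uniformly in the marks.

Let $\mathcal N(y)=\#\{n\ge1:U_n>v_n-y\}$. Consider independent marks $\zeta'_n$, each distributed as the largest point of a Poisson process of intensity $\pi$, or $-\infty$ if there is no point. Then $\rho(\zeta_n')\le\int(1+y_+)e^y\,\mathrm d\pi$, and
$$\mathrm P\{\,U_n+\zeta'_n\le v_n\text{ for all }n\,\}=\mathrm E\exp\Bigl(-\int\mathcal N\,\mathrm d\pi\Bigr).$$
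By Proposition 2.3.2(a), for any $\epsilon>0$ the event $\Omega=\{\int\mathcal N\,\mathrm d\pi\le\epsilon\}$ has probability at least $1-\epsilon$ when $L$ is large.

Fix $n$ and $D\subset[0,n)$ with $|D|=l$. Replace the innovations $X_{n-j}$, $j\in D$, by independent copies, and call $U'$ and $\mathcal N'$ the resulting objects. Then $U'$ has the law of $U$ and is independent of the removed innovations. Moreover $\|U'-U\|_\infty\le2l$, so $\mathcal N'(y-2l)\le\mathcal N(y)$. Hence $\Omega$ implies the event
$$\Omega_l(U')=\Bigl\{\int\mathcal N'(y-2l)\,\pi_l(\mathrm dy)\le2^{-l}\epsilon\Bigr\}.$$
The probability that $\Omega$ holds, that $D_n=D$, and that $n$ satisfies the two inequalities of the lemma is therefore at most
$$\int\mathrm P\{\,\Omega_l(U),\ U_n>v_n-y+2l\,\}\,\pi_D(\mathrm dy).$$
Summing over $n$ and over the sets $D$ of size $l$ gives at most
$$\mathrm E\Bigl[\int\mathcal N(y-2l)\,\pi_l(\mathrm dy);\ \Omega_l(U)\Bigr]\le2^{-l}\epsilon.$$
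Thus the probability in the lemma is at most $2\epsilon$. ∎

### 2.5. Proof of assertion (i)

Let $J$ be an index at which (1.3) fails. Put
$$Y'_n=\sum_{J<j<n}a_jX_{n-j},\qquad\xi=\sum_{j\le J}a_jX_{j+1}.$$
Then $\mathrm E(\xi-z)_+e^\xi$ is infinite for every $z$. Let $U$ be admissible with $b_j(x)=[a_jx]_1$ for $j>J$, and $b_j=0$ otherwise. We have $|Y'_n-U_n|\le\Sigma_n$.

Fix $I$ and $\epsilon>0$. Proposition 2.3.2(b), and Lemma 2.4.1 with $r_j=0$, provide $y$ such that for all normalized marks,
$$\limsup_N\mathrm P\Bigl\{\max_{n\in NI}(Y'_n+\zeta_n)\le m_N-y\Bigr\}\le\epsilon.\tag{2.5.1}$$

Fix a real $x$. There is a normalized mark such that $\mathrm P\{\zeta>z\}\le\frac12\mathrm P\{\xi>z+x+y\}$ for all $z$. To build it, truncate $\xi-x-y$ from above at a high level, and replace it by $-\infty$ when it is less than $1$. Then replace it by $-\infty$ with a suitable independent probability, at least $1/2$.

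Let
$$p_n=\mathrm P\{\,Y_n>m_N+x\,|\,X_i,\ i<n-J\,\}.$$
For this mark, the probability in (2.5.1) is at least $\mathrm E\prod_{n\in NI}(1-p_n/2)$, and hence at least $\mathrm E\exp(-\sum_{n\in NI}p_n)$. Since $\epsilon$ is arbitrary, $\sum_{n\in NI}p_n$ tends to infinity in probability.

Let $A_n$ be the event that $Y_{n'}\le m_N+x$ for all $n'<n$ in $NI$ congruent to $n$ modulo $J+1$. It is determined by the $X_i$ with $i<n-J$. Each residue class has at most one first exceedance, so
$$\mathrm E\sum_{n\in NI}p_n\mathbf 1_{A_n}=\sum_{n\in NI}\mathrm P\{A_n,\ Y_n>m_N+x\}\le J+1.$$
Consequently, for every positive $B$,
$$\mathrm P\Bigl\{\max_{n\in NI}Y_n\le m_N+x,\ \sum_{n\in NI}p_n>B\Bigr\}\le\frac{J+1}B.$$
This proves (i). ∎

### 2.6. Proof of assertion (ii)

Let $U^L$ be the admissible process with $b_j(x)=[a_jx]_L$, where $L\ge1$, and take $r_j(x)=(a_jx)_+$. Under (1.3) each term of (2.4.1) is finite. For large $j$ the coefficient $a_j$ is positive and small, and the $j$-th term is at most
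$$a_j^p\,\mathrm E|X|^pe^{2a_jX_+}\le cj^{-p/2}.$$
So (2.4.1) holds.

Each of $Y_n$, $U^L_n$ and $U^1_n$ is at most $U^1_n+\sum_{j\in D_n}r_j(X_{n-j})$. Apply Lemma 2.4.1 with $\zeta_n=0$. Outside an event whose probability tends to $0$ as $L$ tends to infinity, uniformly in $N$, every $n$ at which one of these three variables exceeds $v_n$ satisfies $\Sigma_n\le L$. For such $n$,
$$Y_n=U_n^L\qquad\text{and}\qquad|Y_n-U_n^1|\le L.$$

The equality, Proposition 2.3.2(c) and the compactness remark give the limit in (ii), for some $C$ in $[0,\infty]$. By Proposition 2.3.2(c), $\sup_n(U^1_n-v_n)$ is tight as $N$ tends to infinity. The inequality, used with the boundary $h-y$ for a large $y$, shows that $\sup_n(Y_n-v_n)$ is tight as well. Therefore $C$ is neither $0$ nor infinite. ∎

## 3. Proof of Theorem 1.2

Ruin is now caused by a single innovation, with $a_JX_{n-J}$ of order $y_N$. We make this innovation independent of the rest of the process, and then apply Proposition 2.1.1. Put
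$$v_n=u_N+h(n/N),\qquad H(y)=\mathrm P\{a_JX>y\}=e^{-\theta y}\ell(y),\qquad w_n=\ell(y_N)e^{-\theta v_n}=\frac{e^{-\theta h(n/N)}}{C_\theta N^{1+\theta^2}},$$
and, for $L\ge1$,
$$Y'_n=\sum_{j<n,\,j\ne J}a_jX_{n-j},\qquad U_n=\sum_{j<n,\,j\ne J}[a_jX_{n-j}]_L.$$

*Step 1.* We estimate the probability of ruin at a given time. We have $|e^x-1-x-x^2/2|\le c|x|^pe^{x_+}$, and $a_j$ is ultimately positive. So, uniformly in $0\le\vartheta\le\theta'$,
$$\mathrm Ee^{\vartheta a_jX}=1+\vartheta^2/j+O(j^{-1-\delta}).$$
The same holds with $[a_jX]_L$ in place of $a_jX$. Thus $C_\theta$ exists in $(0,\infty)$, and so does $C_{\theta,L}=\lim n^{-\theta^2}\mathrm Ee^{\theta U_n}$.

Let $A_n$ stand for $Y'_n$ or $U_n$, and let $\mathrm P_n$ be the probability with density proportional to $e^{\theta A_n}$. For small $|s|$, the expansion gives
$$\mathrm E_ne^{s(A_n-2\theta\log n)}\le cn^{s^2}.$$
Hence, for small $\epsilon$ and any positive $r$,
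$$\mathrm P_n\{|A_n-2\theta\log n|>\epsilon\log n\}\le cn^{-\epsilon^2/4},\qquad\mathrm E_n|A_n|^r\le c_r(\log3n)^r.$$

Now $H(v_n-A_n)=e^{\theta(A_n-v_n)}\ell(v_n-A_n)$, and $u_N-2\theta\log N\sim y_N$. The function $\ell$ is polynomially bounded on $\mathbb R$, and $1/\ell$ is polynomially bounded near $+\infty$. The uniform convergence theorem for regularly varying functions yields
$$\mathrm E\bigl|H(v_n-A_n)-w_ne^{\theta A_n}\bigr|+\mathrm E\bigl[H(v_n-A_n);\,v_n-A_n<y_N/2\bigr]=o(w_nn^{\theta^2}),\tag{3.1}$$
uniformly on any range of $n$ where $\log(n/N)$ and $h(n/N)$ are $o(\log N)$.

To bound the probability of an early or late ruin, we may lower $h$ to a function $b\sqrt t-B$ with $b>0$. For $e^{-\sqrt{\log N}}\le n/N\le\log N$, (3.1) gives
$$\mathrm P\{Y_n>v_n\}\le\frac cN\Bigl(\frac nN\Bigr)^{\theta^2}e^{-\theta b\sqrt{n/N}}.$$
For the other $n>J$, the moment bound gives the same estimate with an extra factor $(\log N+n/N)^c$. The finitely many $n\le J$ are negligible. Summing over $n$,
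$$\lim_{A\to\infty}\limsup_N\mathrm P\{\,\exists n\notin[N/A,AN]:Y_n>v_n\,\}=0.$$
Also $Z_\theta((0,\infty),h)$ has a finite mean. So it suffices to prove the theorem with $n$ restricted to $NI$ and $(0,T)$ replaced by $I$.

*Step 2.* We decouple the large innovations. Call a value $x$ *large* if $a_Jx>y_N/2$. Let $\zeta_n$ be $a_JX_{n-J}$ if $X_{n-J}$ is large, and $-\infty$ otherwise.

Let $(X'_i)$ be an independent copy of $(X_i)$. Put $\tilde X_i=X_i$ if neither $X_i$ nor $X'_i$ is large, and $\tilde X_i=X'_i$ otherwise. The conditional distribution of $\tilde X_i$ is $F$, both given that $X_i$ is not large and given any large value of $X_i$. Hence $(\tilde X_i)$ has the law of $(X_i)$ and is independent of $(\zeta_n)$.

Let $\tilde U$ be built from $\tilde X$ as $U$ is from $X$, and put
$$p_n=H\bigl((v_n-\tilde U_n)\vee y_N/2\bigr).$$
The pair $(Y'_n,\tilde U_n)$ is independent of $X_{n-J}$. By (3.1), for $n$ in $NI$, the events $\{Y_n>v_n\}$ and $\{\tilde U_n+\zeta_n>v_n\}$ differ with probability
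$$\mathrm E|H(v_n-Y'_n)-p_n|\le w_n\,\mathrm E\bigl|e^{\theta Y'_n}-e^{\theta\tilde U_n}\bigr|+o(1/N).\tag{3.2}$$

Replacing the independent factors of $e^{\theta Y'_n}$ one at a time gives
$$\mathrm E\bigl|e^{\theta Y'_n}-e^{\theta U_n}\bigr|\le c\,\epsilon_Ln^{\theta^2},\qquad\epsilon_L=\sum_{j\ne J}\mathrm E\bigl[e^{\theta(a_jX)_+};\,|a_jX|>L\bigr].$$
Here $c$ does not depend on $L$, and $\epsilon_L$ tends to $0$ as $L$ tends to infinity. In particular $C_{\theta,L}$ tends to $C_\theta$.

By Hölder's inequality, $\mathrm E(X_i-\tilde X_i)^2\le cH(y_N/2)^{1-2/p}\le cN^{-\delta}$. By independence,
$$\mathrm E\bigl(e^{\theta U_n/2}-e^{\theta\tilde U_n/2}\bigr)^2=2\,\mathrm Ee^{\theta U_n}\Bigl(1-\prod_{j<n,\,j\ne J}(1-d_j)\Bigr),$$
where
$$d_j=\frac{\mathrm E\bigl(e^{\theta[a_jX_1]_L/2}-e^{\theta[a_j\tilde X_1]_L/2}\bigr)^2}{2\,\mathrm Ee^{\theta[a_jX_1]_L}}\le c_La_j^2N^{-\delta}.$$
So $\mathrm E|e^{\theta U_n}-e^{\theta\tilde U_n}|=o(N^{\theta^2})$ by the Cauchy–Schwarz inequality. The sum of (3.2) over $NI$ is therefore at most $c\epsilon_L+o(1)$.

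Given $\tilde X$, the events $\{\tilde U_n+\zeta_n>v_n\}$ are independent. Their probabilities $p_n$ are at most $H(y_N/2)$, which tends to $0$. Using (3.1) once more, we conclude that
$$\limsup_N\Bigl|\mathrm P\{Y_n\le v_n\text{ for all }n\in NI\}-\mathrm E\exp\Bigl(-\sum_{n\in NI}w_ne^{\theta U_n}\Bigr)\Bigr|\le c\epsilon_L.\tag{3.3}$$

*Step 3.* We show that for any continuous nonnegative function $w$,
$$\lim_N\mathrm E\exp\Bigl(-\frac1N\sum_{n\in NI}w(n/N)\frac{e^{\theta U_n}}{\mathrm Ee^{\theta U_n}}\Bigr)=\mathrm E\exp\Bigl(-\int_Iw\,\mathrm dM_\theta\Bigr).\tag{3.4}$$
By scaling we may assume that $I\subset(1,\infty)$. In the notation of subsection 2.1, uniformly in the angle $\phi$,
$$\log\mathrm E\exp\bigl(\theta\cos\phi\ \bar b_j(X)+\theta\sin\phi\ \alpha_jG_1\bigr)=\tfrac12\theta^2\alpha_j^2+O(\tau_j^3+j^{-1-\delta}).$$
So $\mathrm Ee^{\theta(\eta_n+\varphi_n)}/\mathrm Ee^{\theta U_n}$ tends to $1$ as $K$ tends to infinity, uniformly in $n$. Proposition 2.1.1, with $\lambda=\theta$, then lets us replace $U$ by $\eta+\varphi$ in (3.4), with an arbitrarily small error.

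Write the sum as an integral in $x$, with $n=\lfloor Nx\rfloor$. By Lemma 2.3.1 and (2.1.2), we may further replace $\varphi_n$ by $V^0(x)+V_t(x)+\chi_n$. Indeed, moving from $n/N$ to $x$ changes the covariance by $O(1/R)+o(1)$ only. Up to negligible terms, the exponent becomes
$$\int_Iw(x)\,\frac{e^{\theta V^0(x)}}{\mathrm Ee^{\theta V^0(x)}}\ \xi_{\lfloor Nx\rfloor}\ e^{\theta V_t(x)-\theta^2t}\,\mathrm dx,$$
where $(\xi_n)$ is stationary and $R$-dependent, has mean $1$ and finite variance, and is independent of $(V^0,V)$.

The measure $e^{\theta V_t(x)-\theta^2t}\mathrm dx$ converges almost surely to the chaos of $V_\infty$, which is atomless (Kahane, 1985; Berestycki, 2017). Hence the largest mass which it gives to a cell of length $1/N$ in $I$ tends to $0$. The conditional variance of the integral given $(V^0,V)$ therefore tends to $0$, and we may replace $\xi$ by $1$.

The integral thus converges in probability to $\int_Iw\,\mathrm dM'_\theta$, where $M'_\theta$ is the chaos of $V^0+V_\infty$. As in the proof of Proposition 2.3.2(c), the Laplace functionals of $M'_\theta$ and $M_\theta$ differ by at most $2\epsilon$. This proves (3.4).

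Finally, apply (3.4) with $w(x)=(C_{\theta,L}/C_\theta)\,x^{\theta^2}e^{-\theta h(x)}$. The expectation in (3.3) converges to
$$\mathrm E\exp\bigl(-(C_{\theta,L}/C_\theta)\,Z_\theta(I,h)\bigr).$$
Letting $L$ tend to infinity completes the proof of Theorem 1.2. ∎
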